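\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\Ent{\operatorname{Ent}}
\def\1{\mathbf{1}}
\def\d{{\rm d}}
\def\deq{\triangleq}
\def\eps{\varepsilon}
\def\ave#1{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf Tensorization of Strong Data Processing Constants\\ without Homogeneity or Subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong data processing constant $\eta_\Phi(\mu,K)$ measures how much a channel $K$ contracts the $\Phi$-divergence from a reference distribution $\mu$. It is said to tensorize if its value for a product of source-channel pairs is the largest of its values for the factors. Raginsky proved tensorization for subadditive and homogeneous $\Phi$-entropies, which covers the power divergences of order $p\in[1,2]$. This paper shows that neither hypothesis is necessary. We give a weaker sufficient condition and verify it on a whole neighborhood of each power divergence of order $1<p<2$, as well as for divergences that violate both hypotheses. The range of $p$ and the permitted growth are sharp: a small, regular, lower-order convex perturbation preserves tensorization if and only if it generates a bounded divergence. In the converse direction, relative entropy is the only tensorizing divergence with $\Phi(u)=O(u\log u)$, and no positive combination of distinct power divergences of orders in $[1,2]$ tensorizes.
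\end{abstract}

\tableofcontents

\section{Introduction}

Passing two distributions $\nu,\mu$ through a channel $K$ cannot increase their $\Phi$-divergence. If $\mu$ is held fixed, the best contraction factor
\begin{align*}
\eta_\Phi(\mu,K)\deq\sup_{\nu:\,0<D_\Phi(\nu\|\mu)<\infty}\frac{D_\Phi(\nu K\|\mu K)}{D_\Phi(\nu\|\mu)}
\end{align*}
is called the \textit{strong data processing inequality} (SDPI) \textit{constant} of the pair $(\mu,K)$. Its use in the analysis of memoryless systems rests on the identity
\begin{align}\label{eq:tens}
\eta_\Phi(\mu_1\otimes\ldots\otimes\mu_n,K_1\otimes\ldots\otimes K_n)=\max_{1\le i\le n}\eta_\Phi(\mu_i,K_i).
\end{align}
When \eqref{eq:tens} holds for all $n$ and all pairs on finite alphabets, we say that $\eta_\Phi$ \textit{tensorizes}.

Witsenhausen \cite{Wit} established \eqref{eq:tens} for the $\chi^2$-divergence. For relative entropy it goes back to Ahlswede and G\'acs \cite{AG}; see also \cite{AGKN}. Raginsky \cite[Thm.~3.9]{Rag} unified these results by proving \eqref{eq:tens} whenever the $\Phi$-entropy is subadditive and homogeneous. Among smooth $\Phi$, these hypotheses single out $u\log u$ and $u^p$ with $1<p\le2$, up to constant factors and affine terms. To our knowledge, no other divergence was known to satisfy \eqref{eq:tens}. Beigi and Gohari \cite{BG} dispensed with homogeneity by enlarging the constant: their supremum runs over all functions, and not only over probability densities (see also \cite{WG}). R\'enyi and quantum versions of the question are studied in \cite{VEG,CL,Cao}. Cruz, Calmon, and Yu \cite{CCY} recently settled a different problem that goes by the same name. They showed that the only divergences with a composition rule on pairs of product measures are the power divergences and the combinations of relative entropy with its reverse.

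These results suggest two conjectures about \eqref{eq:tens}: that it characterizes the power divergences of order $p\in[1,2]$, or that it holds for every subadditive $\Phi$-entropy. We disprove both. Our main result, Theorem~\ref{thm:main}, gives the exact identity \eqref{eq:tens} for all $\Phi$ in an infinite-dimensional ball around $u^p$, for each $1<p<2$. Theorem~\ref{thm:nonsub} gives it for divergences that are not even subadditive. The converse results show that the perturbations allowed in Theorem~\ref{thm:main} cannot grow any faster (Corollary~\ref{cor:iff}), and that there is no such ball at $p=1$ or $p=2$.

The chain-rule proof in \cite{Rag} applies the SDPI of one channel to the sections of a joint density. These sections do not have mean one, which is why homogeneity is needed. That proof, however, asks a single channel to contract the whole interaction between the two coordinates. If the two channels share this task, each of them may fall short by a fixed fraction. We show that this margin absorbs the error caused by renormalizing the sections, uniformly over all alphabets and channels.

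Section~\ref{sec:back} collects background material. Sufficient conditions for tensorization are proved in Section~\ref{sec:suff} and necessary ones in Section~\ref{sec:nec}. Section~\ref{sec:sum} lists the results and what remains open. Two pointwise estimates and the proof of Theorem~\ref{thm:nonsub} are deferred to the Appendices.

\subsection{Notation}

All alphabets are finite. A pair $(\mu,K)$, with $\mu$ a distribution on $\sX$ and $K$ a channel from $\sX$ to $\sY$, is \textit{admissible} if $\mu$ and $\mu K$ are strictly positive. We consider only such pairs. Given $(X,Y)\sim\mu\otimes K$, we write $Th(y)\deq\E[h(X)|Y=y]$ for the action of the backward channel. A \textit{density} is a strictly positive function of mean one. If $f=\d\nu/\d\mu$, then $Tf=\d(\nu K)/\d(\mu K)$. The marginals of a density $f$ on a product space are denoted by $f_i$.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. In Section~\ref{sec:suff} and Appendix~\ref{app:lem}, the constant $C$ depends only on $p$.

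\section{Background on $\Phi$-entropies and SDPI constants}\label{sec:back}

Let $\cF$ be the set of convex, non-affine functions $\Phi:(0,\infty)\to\mathbb R$, and put $\Phi(0)\deq\Phi(0+)$, which may be infinite. For a positive function $h$, its \textit{$\Phi$-entropy} is
\begin{align*}
H(h)\deq\Ent_\Phi[h(X)]=\E[\Phi(h(X))]-\Phi(\E[h(X)]).
\end{align*}
Functions on $\sY$ are treated in the same way, with $Y$ in place of $X$. For a density $f=\d\nu/\d\mu$ we write $D(f)\deq H(f)=D_\Phi(\nu\|\mu)$. Thus $\eta_\Phi(\mu,K)$ is the least $\eta\ge0$ such that $D(Tf)\le\eta D(f)$ for all densities $f$. When $\Phi(0)<\infty$, this inequality extends by continuity to densities with zeros. Functions of one coordinate give ``$\ge$'' in \eqref{eq:tens}, and by induction it is enough to prove ``$\le$'' for $n=2$.

The $\Phi$-entropy is \textit{subadditive} if $h\mapsto H(h)$ is convex on every finite probability space. It is \textit{homogeneous} if $H(ch)=\kappa(c)H(h)$ for some function $\kappa>0$ and all $c>0$. Let $\cC$ consist of the twice differentiable $\Phi$ for which $\Phi''>0$ and $1/\Phi''$ is concave.

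\begin{proposition}[\cite{LO,BBLM}; see {\cite[Prop.~2.2]{Rag}}]\label{prop:LO}
If $\Phi$ is twice differentiable with $\Phi''>0$, then the $\Phi$-entropy is subadditive if and only if $\Phi\in\cC$.
\end{proposition}

The power divergences are generated by $\Phi_1(u)\deq u\log u$ and $\Phi_p(u)\deq u^p/(p(p-1))$, so that $\Phi_p''(u)=u^{p-2}$.

\subsection{The SDPI deficit}\label{ssec:deficit}

Fix a pair $(\mu,K)$ and a number $\eta$ with $\eta_\Phi(\mu,K)\le\eta<1$. Put $\gamma\deq1-\eta$ and $G(h)\deq H(h)-H(Th)$, and define the \textit{deficit}
\begin{align}\label{eq:deficit}
\Delta(h)\deq\eta H(h)-H(Th)=\eta G(h)-\gamma H(Th)=G(h)-\gamma H(h).
\end{align}
The SDPI says that $\Delta(h)\ge0$ when $h$ has mean one.

As in \cite{LO,Cha}, it is convenient to work with the second derivative of $\Phi$. For a continuous function $W$ on $(0,\infty)$ and $u_0,u_1>0$, let
\begin{align}\label{eq:B}
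B_W(u_1,u_0)\deq\int_0^1(1-\tau)W(u)\,\xi^2\,\d\tau,\qquad \xi=u_1-u_0,\quad u=u_0+\tau\xi.
\end{align}
For $W=\Phi''$ this equals $\Phi(u_1)-\Phi(u_0)-\Phi'(u_0)(u_1-u_0)$. A function $h$ determines two random segments. The one of the \textit{first kind} runs from $u_0=Th(Y)$ to $u_1=h(X)$, and the one of the \textit{second kind} runs from $u_0=\E[h(X)]$ to $u_1=Th(Y)$. On both, $u$ and $\xi$ are linear in $h$. Denote the expectations of $B_W$ over these segments by $G_W(h)$ and $H_W(Th)$, respectively, and set
\begin{align*}
\Delta_W(h)\deq\eta G_W(h)-\gamma H_W(Th),\qquad N_W(h)\deq\eta G_W(h)+\gamma H_W(Th).
\end{align*}
These quantities are linear in $W$, and $|\Delta_W|\le N_{|W|}$. The choice $W=\Phi''$ returns $G$, $H$, and $\Delta$.

\section{Sufficient conditions for tensorization}\label{sec:suff}

\subsection{A single-channel criterion}

By a \textit{random section} we mean a positive function $h=h_U$ on $\sX$, indexed by a finite-valued random variable $U$ independent of $(X,Y)$, such that $\bar h\deq\E_U[h]$ is a density. Its mean $m\deq\E[h(X)|U]$ is random, and $\E_U[m]=1$. Let
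\begin{align*}
J(h)\deq\E_U[H(h)]-H(\bar h).
\end{align*}

\begin{theorem}\label{thm:crit}
Let $\Phi\in\cF$. Suppose that
\begin{align}\label{eq:crit}
\E_U[\Delta(h)]+\frac{\gamma}{3}J(Th)\ge0
\end{align}
for every pair $(\mu,K)$, every $\eta\in[\eta_\Phi(\mu,K),1)$, and every random section $h$. Then $\eta_\Phi$ tensorizes.
\end{theorem}

\begin{remark}
Homogeneity makes the first term of \eqref{eq:crit} nonnegative, and subadditivity makes the second one nonnegative. Hence Theorem~\ref{thm:crit} contains \cite[Thm.~3.9]{Rag}.\hfill$\diamond$
\end{remark}

\begin{proof}
For the erasure channel with erasure probability $1/2$ we have $H(Th)=H(h)/2$ for all $h$. Taking $\eta=1/2$ in \eqref{eq:crit}, we find that $J(h)\ge0$ for every random section.

For a general channel, $\E_U[\Delta(h)]=\Delta(\bar h)+\eta J(h)-J(Th)$, so \eqref{eq:crit} is equivalent to
\begin{align}\label{eq:crit2}
J(Th)\le c\,\big(\eta J(h)+\Delta(\bar h)\big),\qquad c\deq\frac{3}{2+\eta}.
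\end{align}
Consider two pairs with backward channels $T_1,T_2$, and let $\eta$ be the larger of their SDPI constants. We may assume $\eta<1$. For a density $f$ on the product space, put
\begin{align*}
I(f)\deq D(f)-D(f_1)-D(f_2),\qquad \Delta_i\deq\eta D(f_i)-D(T_if_i)\ge0.
\end{align*}
If either coordinate is regarded as the index $U$, then $f$ becomes a random section with $J=I(f)$. In particular, $I(f)\ge0$. Applying \eqref{eq:crit2} to the first channel with $U=Y_2$, and then to the second channel with $U=X_1$, gives
\begin{align*}
I(T_1T_2f)\le c\eta I(T_2f)+c\Delta_1\le c^2\eta^2I(f)+c^2\eta\Delta_2+c\Delta_1.
\end{align*}
We average this with the bound obtained by exchanging the two channels. Since
\begin{align*}
1-c^2\eta=\frac{(1-\eta)(4-\eta)}{(2+\eta)^2}\ge0\qquad\text{and}\qquad 1-\frac{c+c^2\eta}{2}=\frac{(1-\eta)^2}{(2+\eta)^2}\ge0,
\end{align*}
the result is $I(T_1T_2f)\le\eta I(f)+\Delta_1+\Delta_2$. This is the same as $D(T_1T_2f)\le\eta D(f)$.
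\end{proof}

\subsection{Perturbations of power divergences}\label{ssec:main}

Let $A_0=(0,1]$ and $A_j=(2^{j-1},2^j]$ for $j\ge1$. For $\Xi\in C^4(0,\infty)$ define the seminorm
\begin{align}\label{eq:norm}
\|\Xi\|_p\deq\sum_{j\ge0}2^{j(p-1)}\sup_{u\in A_j}\ \max_{k\in\{2,3,4\}}u^{k-p}\big|\Xi^{(k)}(u)\big|.
\end{align}
It is finite, for instance, if $|\Xi^{(k)}(u)|=O\big(\min\{u^{p-k},u^{1-k-a}\}\big)$ for $k=2,3,4$ and some $a>0$. In particular, it is finite for every smooth $\Xi$ with compact support in $(0,\infty)$. No sign or convexity condition is imposed on $\Xi$.

\begin{theorem}[Tensorization]\label{thm:main}
For every $1<p<2$ there exists $\eps_p>0$ with the following property. If $\Phi\in C^4(0,\infty)$ and $\|\Phi-\Phi_p\|_p\le\eps_p$, then $\Phi\in\cF$ and $\eta_\Phi$ tensorizes.
\end{theorem}

The proof needs three lemmas. Put $s\deq2-p\in(0,1)$ and write
\begin{align*}
F(u)\deq\Phi''(u)=u^{-s}\big(1+\rho(u)\big).
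\end{align*}
An \textit{envelope} is a function of the form
\begin{align*}
w(u)=\sum_{j\ge0}\pi_j\frac{2^{js}}{u+2^j},\qquad\pi_j\ge0,\quad\sum_j\pi_j=1.
\end{align*}
It is nonincreasing, it is at most $1$, and $w(u/c)\le c\,w(u)$ for $c\ge1$. On $A_j$ we have $2^{-j(p-1)}\le2\cdot2^{js}/(u+2^j)$. Therefore, if $\pi_j$ is proportional to the $j$th term of \eqref{eq:norm} for $\Xi=\Phi-\Phi_p$, then
\begin{align}\label{eq:env}
|\rho(u)|+|u\rho'(u)|+|u^2\rho''(u)|\le\eps\,w(u)
\end{align}
with $\eps\lesssim\|\Phi-\Phi_p\|_p$. In particular, $F>0$ when $\eps<1$.

Fix $(\mu,K)$ and $\eta$ as in Section~\ref{ssec:deficit}. For $t\ge1$ and a density $g$, define
\begin{align*}
W_t(u)\deq\frac{t^su^{-s}}{u+t},\qquad L(g)\deq\E\left[\frac{(Tg(Y)-1)^2}{1+|Tg(Y)-1|}\right]\le2.
\end{align*}
The first lemma comes from applying the SDPI to mixtures of $g$ with the constant density.

\begin{lemma}\label{lm:N}
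Suppose that $|\rho|\le\eps w$ for an envelope $w$, where $\eps$ is small enough in terms of $p$. Then, for every density $g$,
\begin{align*}
M\deq\sup_{t\ge1}N_{W_t}(g)\lesssim\Delta(g)+\gamma L(g).
\end{align*}
\end{lemma}

\begin{proof}
Since $W_t(u)\le u^{-s}$, the number $M$ is finite, and $B_{W_t}(k,1)\le(k-1)^2$ for $0<k\le2$. For $k>2$ we have $B_{W_t}(k,1)\le(k-1)\int_0^\infty W_t$, and this integral is finite and independent of $t$. Thus
\begin{align}\label{eq:HW}
H_{W_t}(Tg)\lesssim L(g).
\end{align}
Let
\begin{align*}
F^t(u)\deq(u+t)^{-s}\left(1+\rho\Big(\frac{u+t}{1+t}\Big)\right).
\end{align*}
Then $\Delta_{F^t}(g)=(1+t)^p\Delta\big(\frac{g+t}{1+t}\big)\ge0$, and hence $\Delta_{F-F^t}(g)\le\Delta(g)$. The main part of $F-F^t$ satisfies
\begin{align*}
s\,t^{1-s}W_t(u)\le u^{-s}-(u+t)^{-s}\le t^{1-s}W_t(u),
\end{align*}
because $sa\le1-(1-a)^s\le a$ for $a=t/(u+t)$. The remaining part is at most
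\begin{align*}
\eps u^{-s}\Big(w(u)+w\Big(\frac u{2t}\Big)\Big)\le3\eps u^{-s}w(u/t)=3\eps\,t^{1-s}\sum_j\pi_jW_{2^jt}(u)
\end{align*}
in absolute value. Consequently,
\begin{align*}
s\eta G_{W_t}(g)-\gamma H_{W_t}(Tg)-3\eps M\le t^{s-1}\Delta(g)\le\Delta(g).
\end{align*}
Together with \eqref{eq:HW}, this gives $M\lesssim\Delta(g)+\gamma L(g)+\eps M$. The last term can be absorbed into the left-hand side.
\end{proof}

Now fix a random section $h$ with mean $m$. Let $(u,\xi)$ be the variables in \eqref{eq:B} along a segment of $h$. Their averages $(\bar u,\bar\xi)$ over $U$ are the variables along the corresponding segment of $\bar h$. For a quantity $Z$ defined along segments of kind $i\in\{1,2\}$, write
\begin{align*}
\ave Z_i\deq\E\int_0^1(1-\tau)Z\,\d\tau,\qquad\ave Z\deq\eta\ave Z_1+\gamma\ave Z_2,
\end{align*}
where the expectation is over $(U,X,Y)$. We also use the abbreviations
\begin{align*}
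z=u^{-s/2}\xi,\qquad\bar z=\bar u^{-s/2}\bar\xi,\qquad v=u/\bar u,\qquad\omega(t)=(\sqrt t-1)^2.
\end{align*}
Let $b$ and $r(m)$ be what remains of the functions
\begin{align*}
(u,\xi)\mapsto u^{-s}\xi^2\qquad\text{and}\qquad(u,\xi,m)\mapsto u^{-s}\xi^2\rho(u/m)
\end{align*}
after subtracting their first-order Taylor polynomials at $(\bar u,\bar\xi)$ and $(\bar u,\bar\xi,1)$, respectively. By $r(1)$ we mean the second remainder evaluated at $(u,\xi,1)$. The linear terms of these polynomials vanish when averaged over $U$, and $b\ge0$ by Lemma~\ref{lm:b}. Finally, let
\begin{align*}
\beta\deq b+\bar z^2w(\bar u)\,\omega(m),\qquad\cB\deq\Delta(\bar h)+\ave b\ge0.
\end{align*}

\begin{lemma}\label{lm:beta}
Under the hypothesis of Lemma~\ref{lm:N}, $\ave\beta\lesssim\cB$.
\end{lemma}

\begin{proof}
Let $V=\E_U[\omega(m)]\le2$. Since $u^{-s}w(u)=\sum_j\pi_jW_{2^j}(u)$, Lemma~\ref{lm:N} gives
\begin{align*}
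\ave\beta\lesssim\ave b+V\big(\Delta(\bar h)+\gamma L(\bar h)\big).
\end{align*}
It remains to show that $VL(\bar h)\lesssim\ave b_2$.

On a segment of the second kind, $u=m+\tau\xi$ and $\bar u=1+\tau\bar\xi$. Suppose that $\tau\le1/(2+2|\bar\xi|)$. Then $\bar u\in[1/2,3/2]$, so $|\bar z|\asymp|\bar\xi|$, and $u\ge(1-\tau)m\ge m/2$. We claim that
\begin{align}\label{eq:mb}
\bar\xi^2\omega(m)\lesssim b.
\end{align}
If $v\notin[1/2,2]$, then $\omega(m)\le1+m\le1+3v\lesssim\omega(v)$. If $v\in[1/2,2]$, then
\begin{align*}
|\bar\xi|\sqrt{\omega(m)}\le|\bar\xi|\,|m-1|\le|\bar\xi|\big(|u-\bar u|+\tau|\xi-\bar\xi|\big)\lesssim|\bar z|\sqrt{\omega(v)}+|\xi-\bar\xi|.
\end{align*}
In both cases \eqref{eq:mb} follows from Lemma~\ref{lm:b}. We integrate \eqref{eq:mb} over the indicated range of $\tau$ and take expectations. Since $m$ and $\bar\xi=T\bar h(Y)-1$ are independent, this gives $VL(\bar h)\lesssim\ave b_2$.
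\end{proof}

\begin{lemma}\label{lm:absorb}
If $\big\langle|r(m)|+|r(1)|\big\rangle\le\cB/8$, then \eqref{eq:crit} holds.
\end{lemma}

\begin{proof}
Let $F_m(u)=u^{-s}(1+\rho(u/m))$. Since $h/m$ is a density, $\Delta_{F_m}(h)=m^p\Delta(h/m)\ge0$. Moreover,
\begin{align*}
\E_U[\Delta(h)]&=\E_U[\Delta_{F_m}(h)]-\eta\ave{r(m)-r(1)}_1+\gamma\ave{r(m)-r(1)}_2,\\
\E_U[\Delta(h)]&=\Delta(\bar h)+\eta\ave{b+r(1)}_1-\gamma\ave{b+r(1)}_2,\\
\gamma J(Th)&=\gamma\ave{b+r(1)}_2.
\end{align*}
The three right-hand sides are bounded from below, in order, by
\begin{align*}
-\tfrac18\cB,\qquad\tfrac78\cB-2\gamma\ave b_2,\qquad\gamma\ave b_2-\tfrac18\cB.
\end{align*}
Adding these bounds with weights $5/6$, $1/6$, and $1/3$ gives \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:env} and Lemma~\ref{lm:r}, we have $|r(m)|+|r(1)|\lesssim\eps\beta$ pointwise. By Lemma~\ref{lm:beta}, $\ave{|r(m)|+|r(1)|}\lesssim\eps\cB$. If $\eps_p$ is small enough, Lemma~\ref{lm:absorb} therefore applies to every pair and every random section, and Theorem~\ref{thm:crit} completes the proof.
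\end{proof}

\subsection{Tensorization without subadditivity}

Under \eqref{eq:env} we have
\begin{align}\label{eq:conc}
(1/F)''(u)=u^{s-2}\big(s(s-1)+O(\eps)\big),
\end{align}
so for small $\eps$ the entropies just considered are still subadditive. The next result shows that this property is not needed either.

\begin{theorem}\label{thm:nonsub}
Let $1<p<2$, and let $\vartheta$ be a smooth function supported in $(-1,1)$ with $\vartheta''(0)=-1$. Define $\Phi$ by
\begin{align*}
\Phi''(u)=u^{p-2}\left(1+\sigma^4\,\vartheta\Big(\frac{u-4}{\sigma^2}\Big)\right).
\end{align*}
For all sufficiently small $\sigma>0$, the $\Phi$-entropy is neither subadditive nor homogeneous, and $\eta_\Phi$ tensorizes.
\end{theorem}

The proof is in Appendix~\ref{app:nonsub}. Here $\rho''$ is not small, and this creates an additional error on short segments near $u=4$. We control it by testing the SDPI on a function that shortens those segments.

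\subsection{Mixtures of local channels}

The bound of \cite[Thm.~3.10]{Rag} for random single-coordinate updates was also proved under subadditivity and homogeneity. It follows from \eqref{eq:tens} alone, and so it holds for all the divergences above.

\begin{corollary}
Suppose that $\eta_\Phi$ tensorizes. Let $K_i$ be a channel from $\sX_i$ to itself, and let $K$ choose a coordinate $i$ with probability $p_i>0$ and apply $K_i$ to it. Then
\begin{align*}
1-\eta_\Phi(\mu_1\otimes\ldots\otimes\mu_n,K)\ge\alpha\deq\min_ip_i\big(1-\eta_\Phi(\mu_i,K_i)\big).
\end{align*}
\end{corollary}

\begin{proof}
Let $\tilde K_i$ apply $K_i$ with probability $tp_i$, copy its input otherwise, and report which of the two occurred. Its SDPI constant is at most $1-t\alpha$. By \eqref{eq:tens},
\begin{align*}
(1-t)D(f)+t\sum_ip_iD(T_if)+O(t^2)\le(1-t\alpha)D(f).
\end{align*}
Letting $t\to0$ gives $\sum_ip_iD(T_if)\le(1-\alpha)D(f)$. The claim follows from the joint convexity of $D_\Phi$.
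\end{proof}

\section{Necessary conditions for tensorization}\label{sec:nec}

In this section we subtract a supporting line at $1$, so that $\Phi\ge\Phi(1)=0$, and we write $\varphi(t)\deq\Phi(1+t)$. Implied constants may depend on $\Phi$.

\subsection{Growth bounds and a characterization of relative entropy}

No smoothness is assumed in the next two results. The growth bounds at infinity are known for $\Phi\in\cC$ \cite{MGY,WG}, but by Theorem~\ref{thm:nonsub} we cannot restrict ourselves to that class.

\begin{proposition}\label{prop:growth}
Let $\Phi\in\cF$, and suppose that $\eta_\Phi$ tensorizes. Then $\Phi(0)<\infty$, $\varphi(t)\asymp t^2$ for $|t|\le1$, and $u\log u\lesssim\Phi(u)\lesssim u^2$ for large $u$.
\end{proposition}

\begin{proof}
For two erasure channels with erasure probability $1/2$, tensorization says that $\frac14\big(D(f)+D(f_1)+D(f_2)\big)\le\frac12D(f)$. By induction,
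\begin{align}\label{eq:super}
D(f)\ge\sum_iD(f_i)
\end{align}
on every product space. Equivalently, $J(h)\ge0$ for every random section.

On the uniform two-point space, let $h$ be $(\delta,4-3\delta)$ or $(\delta,\delta)$ with equal probabilities. Then $J(h)\ge0$ reads $\frac14\Phi(\delta)+O(1)\ge\frac12\Phi(\delta)$ as $\delta\to0$. Hence $\Phi(0)<\infty$, and we may allow densities to have zeros.

Choose a density $g$ with $D(g)>0$, and let $R=\max g$. By \eqref{eq:super} and convexity,
\begin{align*}
nD(g)\le D(g^{\otimes n})\le\Phi(0)+R^{-n}\Phi(R^n).
\end{align*}
Since $\Phi(u)/u$ is nondecreasing for $u\ge1$, we get $\Phi(u)\gtrsim u\log u$ for large $u$.

Next, let $g\ge\sigma>0$ be a density. Take $h=(g-\sigma)/(1-\eps)$ with probability $1-\eps$, and the constant $\sigma/\eps$ otherwise. As $\eps\to0$, the inequality $J(h)\ge0$ becomes
\begin{align}\label{eq:shift}
H(g-\sigma)\ge H(g).
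\end{align}
For $t>0$ and $\sigma\le1/2$, let $g$ equal $1+t+\sigma$ with probability $\delta=\sigma/(t+2\sigma)$, and $1-\sigma$ otherwise. Then \eqref{eq:shift} implies
\begin{align*}
\varphi(-2\sigma)\ge\delta\big(\varphi(t+\sigma)-\varphi(t)\big)\ge\frac{\sigma^2\varphi(t)}{t(t+1)}.
\end{align*}
Taking $\sigma=1/2$ gives $\Phi(u)\lesssim u^2$ for large $u$. Fixing $t$ with $\varphi(t)>0$ gives the quadratic lower bound on $[-1,0]$, and in particular $\Phi(0)>0$.

If $g$ is the normalized indicator of an event of probability $1-\delta$, then $D(g\otimes g)\ge2D(g)\ge2\delta\Phi(0)$ yields $\Phi((1-\delta)^{-2})\ge\delta^2\Phi(0)$. This is the quadratic lower bound on $[0,1]$.

Finally, let $f=1+\operatorname{sign}(x_1+\ldots+x_n)$ on the uniform cube $\{-1,1\}^n$ with $n$ odd. Then $D(f)$ does not depend on $n$, and $f_i=1+c_nx_i$ with $c_n\asymp n^{-1/2}$. By \eqref{eq:super}, $\varphi(\pm c_n)\lesssim1/n$. The quadratic upper bound follows because $\varphi$ is monotone on each side of $0$.
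\end{proof}

\begin{theorem}\label{thm:KL}
Let $\Phi\in\cF$ satisfy $\Phi(u)=O(u\log u)$ as $u\to\infty$. Then $\eta_\Phi$ tensorizes if and only if $D_\Phi$ is a positive multiple of relative entropy.
\end{theorem}

\begin{proof}
Only necessity needs proof. Put $\psi(t)=e^{-t}\Phi(e^t)$. For $t\ge0$ this function is nondecreasing and $O(1+t)$. Fix a nonconstant density $g$ with respect to a strictly positive distribution $Q$, and let $k=\E_Q[g\log g]>0$.

By \eqref{eq:super}, the sequence $d_n=D(g^{\otimes n})$ is superadditive, so $d_n/n$ tends to a limit $\ell\ge D(g)$. Also $d_n=\E[\psi(S_n)]$, where $S_n$ is a sum of $n$ independent copies of the bounded variable $\log g$ under the law $gQ$. The event $S_n<0$ contributes at most $\Phi(0)$. By the law of large numbers, for $0<\eps<k$,
\begin{align*}
(1-o(1))\,\psi(n(k-\eps))\le d_n\le\psi(n(k+\eps))+o(n).
\end{align*}
Hence $\psi(t)/t\to c\deq\ell/k\in(0,\infty)$. In particular, $c$ does not depend on $g$, and $D(g)\le ck$.

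For the reverse inequality, let $\delta=e^{-t}$ be small, and consider the binary-input pair
\begin{align*}
\mu(1)=\delta,\qquad K(\cdot|1)=gQ,\qquad K(\cdot|0)=\frac{1-\delta g}{1-\delta}\,Q.
\end{align*}
The input densities are $f^a=1-a+a\1_{\{x=1\}}/\delta$ with $-\delta/(1-\delta)\le a\le1$, and $Tf^a=1+a(g-1)$. Applying \eqref{eq:tens} to $(f^1)^{\otimes n}$ gives
\begin{align}\label{eq:KLlow}
\eta_\Phi(\mu,K)\ge\lim_{n\to\infty}\frac{d_n}{\psi(nt)+O(1)}=\frac kt.
\end{align}
If $a\ge t^{-2}$, then $D(Tf^a)\le aD(g)$ and $D(f^a)\ge\delta\Phi(a/\delta)\ge a\psi(t-2\log t)$. If $|a|<t^{-2}$, then Proposition~\ref{prop:growth} gives $D(Tf^a)=O(a^2)$ and $D(f^a)\gtrsim\min\{a^2/\delta,|a|\}$, so the ratio is $O(t^{-2})$. Thus $\eta_\Phi(\mu,K)\le(1+o(1))D(g)/(ct)$ as $t\to\infty$. Comparison with \eqref{eq:KLlow} gives $D(g)\ge ck$.
\end{proof}

For example, tensorization fails for total variation, for the squared Hellinger, Le Cam, Jensen--Shannon, and Jeffreys divergences, and for all power divergences of order outside $[1,2]$. It also fails for the skew relative entropy, generated by $(u+a)\log(u+a)$ with $a>0$, although this function lies in $\cC$.

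\subsection{An obstruction from Z-channels}

Z-channels are a standard test case for SDPI constants; see, e.g., \cite{WG}. We use them in the limit of a rare input symbol. If the extremal density moves only a small amount of mass, then two copies of it can be superposed, and the superposition violates \eqref{eq:tens}.

\begin{theorem}\label{thm:Z}
Let $\Phi\in\cC$ and $F=\Phi''$, and suppose that $\int_1^\infty(F(u)-F(\infty))\,\d u=\infty$. If $\eta_\Phi$ tensorizes, then for all sufficiently small $\lambda>0$,
\begin{align}\label{eq:Z}
\sup_{t>0}\frac{\varphi(\lambda t)}{\varphi(t)}=\limsup_{t\to\infty}\frac{\varphi(\lambda t)}{\varphi(t)}.
\end{align}
If, in addition, $\Phi(u)\sim cu^p$ as $u\to\infty$, then
\begin{align}\label{eq:Zp}
\varphi(t)\le c\,t^p\qquad\text{for all }t>0.
\end{align}
\end{theorem}

\begin{proof}
If $\Phi(u)\sim cu^p$, then \eqref{eq:Z} gives $\varphi(t)\le\lambda^p\varphi(t/\lambda)$, and \eqref{eq:Zp} follows as $\lambda\to0$. We prove \eqref{eq:Z} in three steps.

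\smallskip\noindent\textit{Step 1: Preliminaries.}
Since $1/F$ is positive and concave, $F$ is nonincreasing and convex, and $uF(u)$ is nondecreasing. Hence $\varphi(t)/t\to\infty$ as $t\to\infty$, and $\varphi(t)/t^2=\int_0^1(1-\tau)F(1+\tau t)\,\d\tau$ is positive, continuous, and nonincreasing on $[-1,\infty)$. As $F$ is not constant on $[1,\infty)$, the right derivative of $1/F$ at $1$ is positive. So $-F'$ and $F''$ are bounded below by a positive constant just to the right of $1$, where $F''$ is understood as a measure. For $t>0$ define
\begin{align*}
\Omega(t)&\deq\frac{2\varphi(t)-t\varphi'(t)}{t}=\frac1t\int_0^t\!\!\int_0^y\big(F(1+x)-F(1+y)\big)\,\d x\,\d y,\\
j(t)&\deq\varphi(2t)-2\varphi(t)-2t\varphi'(t)+F(1)t^2=\int_0^t\!\!\int_0^t(t-x)(t-y)F''(1+x+y)\,\d x\,\d y.
\end{align*}
Both identities follow by integration by parts. They show that
\begin{align}\label{eq:j}
\Omega(t)\asymp t^2\ \text{ on bounded sets},\qquad\lim_{t\to\infty}\Omega(t)=\infty,\qquad\min\{t,1\}^2\lesssim\frac{j(t)}{t^2}\le3F(1).
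\end{align}
The middle statement is where the divergence of the integral is used.

For $0<\lambda<1$, let $R_\lambda(t)=\varphi(\lambda t)/(\lambda\varphi(t))$, with $R_\lambda(0)=\lambda$, and let $S_\lambda=\sup_{t\ge-1}R_\lambda(t)$. Then $R_\lambda\le\lambda$ on $[-1,0]$, $\lambda\le R_\lambda<1$ on $[0,\infty)$, and $S_{\lambda\lambda'}\le S_\lambda S_{\lambda'}$. If $\limsup_{t\to\infty}R_\lambda(t)=1$ for every $\lambda$, then \eqref{eq:Z} holds. Otherwise some $S_\lambda$ is less than $1$, and therefore $S_\lambda\to0$ as $\lambda\to0$. We assume the latter.

\smallskip\noindent\textit{Step 2: The channel.}
Fix a $\lambda$ for which \eqref{eq:Z} fails. Let $X,Y$ be binary with $\mathbb P(X=1)=\delta$, $\mathbb P(Y=1)=\delta/\lambda$, and $X\le Y$. An input density and its image have the form
\begin{align*}
(f(1),f(0))=(1+t,1-y),\qquad(Tf(1),Tf(0))=(1+\lambda_\delta t,1-y),
\end{align*}
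where $-1\le t\le(1-\delta)/\delta$, $y=\delta t/(1-\delta)$, and $\lambda_\delta=(\lambda-\delta)/(1-\delta)$. On this range of $t$ we have $\varphi(-y)/\delta\lesssim\delta t^2=o(\varphi(t))$ uniformly as $\delta\to0$, because $\varphi(t)/t\to\infty$. Also $\varphi(\lambda_\delta t)/\varphi(\lambda t)\to1$ uniformly, by the properties of $\varphi(t)/t^2$. So $D(Tf)/D(f)-R_\lambda(t)\to0$ uniformly.

It follows that the SDPI constant $\eta_\delta$ tends to $S_\lambda$, and that for small $\delta$ it is attained at a value of $t$ in a fixed compact subset of $(0,\infty)$. Along a subsequence, these values converge to a maximizer $a>0$ of $R_\lambda$.

Let $f$ be the extremal density, and let $g(x_1,x_2)=f(x_1)+f(x_2)-1$. This is a density for small $\delta$, and
\begin{align*}
D(g)-2D(f)&=\delta^2\varphi(2t)+2\delta(1-\delta)\varphi(t-y)+(1-\delta)^2\varphi(-2y)\\
&\qquad-2\delta\varphi(t)-2(1-\delta)\varphi(-y)\\
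&=\delta^2j(a)+o(\delta^2).
\end{align*}
In the same way, $D(T_1T_2g)-2D(Tf)=(\delta/\lambda)^2j(\lambda a)+o(\delta^2)$. Now $D(Tf)=\eta_\delta D(f)$, while tensorization requires $D(T_1T_2g)\le\eta_\delta D(g)$. Hence $j(\lambda a)/\lambda^2\le S_\lambda j(a)$, and \eqref{eq:j} gives
\begin{align}\label{eq:Zb}
\min\{\lambda a,1\}^2\lesssim S_\lambda,
\end{align}
with a constant independent of $\lambda$.

\smallskip\noindent\textit{Step 3: Small $\lambda$.}
The equation $R_\lambda'(a)=0$ can be written as $\Omega(\lambda a)=S_\lambda\Omega(a)$. Suppose that \eqref{eq:Z} fails along a sequence $\lambda\to0$. Then $\lambda a\to0$ by \eqref{eq:Zb}, and so $S_\lambda\Omega(a)\lesssim(\lambda a)^2\lesssim S_\lambda$. By \eqref{eq:j}, $a$ stays bounded. But then $S_\lambda=\Omega(\lambda a)/\Omega(a)=O(\lambda^2)$, which contradicts $S_\lambda\ge\lambda$.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:main}}

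Theorems~\ref{thm:main} and~\ref{thm:Z} together determine which regular lower-order divergences may be added to a power divergence.

\begin{corollary}\label{cor:iff}
Let $1<p<2$. Let $\Xi\in C^4(0,\infty)$ be convex, with $\Xi''(u)=o(u^{p-2})$ as $u\to\infty$ and
\begin{align*}
u|\Xi'''(u)|+u^2|\Xi''''(u)|\le C\,\Xi''(u)\le C'u^{p-2}\qquad\text{for all }u>0.
\end{align*}
Then, for every sufficiently small $\eps>0$, the SDPI constant of $D_{\Phi_p}+\eps D_\Xi$ tensorizes if and only if the divergence $D_\Xi$ is bounded.
\end{corollary}

\begin{proof}
Since $\Xi(0)<\infty$, the divergence $D_\Xi$ is bounded if and only if $\int_1^\infty\Xi''<\infty$. The function $\Xi''$ varies by a bounded factor on each $A_j$ with $j\ge1$. So if the integral is finite, then $\|\Xi\|_p<\infty$ and Theorem~\ref{thm:main} applies.

Conversely, $\Phi=\Phi_p+\eps\Xi$ lies in $\cC$ for small $\eps$, by the computation \eqref{eq:conc}, and Theorem~\ref{thm:Z} applies with $c=1/(p(p-1))$. The contribution of $\Phi_p$ to $\varphi(t)$ is
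\begin{align}\label{eq:phip}
c\big((1+t)^p-1-pt\big)\ge c\,t^p-\frac{t}{p-1}.
\end{align}
Thus \eqref{eq:Zp} forces $\eps B_{\Xi''}(1+t,1)\le t/(p-1)$. Letting $t\to\infty$ gives $\int_1^\infty\Xi''<\infty$.
\end{proof}

For instance, adding a small multiple of the Le Cam divergence, $\Xi(u)=(u-1)^2/(u+1)$, preserves tensorization. Adding a small multiple of $\Xi(u)=(1+u)\log(1+u)$ destroys it.

\begin{example}[Sums of power divergences]\label{ex:sum}
Let $\Phi$ be a combination, with positive coefficients, of two or more $\Phi_q$ with distinct $q\in[1,2]$. Its entropy is subadditive, so $\Phi\in\cC$. Let $p$ be the largest order. Each of the other terms makes the integral in Theorem~\ref{thm:Z} diverge, and its contribution to $\varphi(t)$ grows faster than $t$. By \eqref{eq:phip}, condition \eqref{eq:Zp} fails, and $\eta_\Phi$ does not tensorize. This includes the sum of relative entropy and the $\chi^2$-divergence.
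\end{example}

\begin{example}[Rescaling]\label{ex:scale}
Let $\Xi\ge0$ be smooth and supported in $(2,3)$, with $\Xi(5/2)>0$. For small $\eps>0$, the function $\Phi=\Phi_p+\eps\Xi$ lies in $\cC$, and $\eta_\Phi$ tensorizes. The rescaled function $R^p\Phi(u/R)=\Phi_p(u)+\eps R^p\Xi(u/R)$ also lies in $\cC$. For large $R$ it violates \eqref{eq:Zp} at $1+t=5R/2$, so its SDPI constant does not tensorize.
\end{example}

\begin{remark}[The endpoints]
Theorem~\ref{thm:main} is false at $p=1$, by Theorem~\ref{thm:KL}. It is also false at $p=2$. Indeed, let $\Phi=\Phi_2+\Xi$ with $\Xi$ compactly supported in $(1,\infty)$. Inequality \eqref{eq:shift} is an equality for $\Phi_2$. Applied to the two-valued densities used after \eqref{eq:shift}, it therefore forces $\Xi$ to be nonincreasing, and hence $\Xi=0$.\hfill$\diamond$
\end{remark}

\section{Summary of contributions and concluding remarks}\label{sec:sum}

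We have obtained the following results on the identity \eqref{eq:tens}.
\begin{itemize}
\item It follows from the single-channel inequality \eqref{eq:crit}, which is strictly weaker than the hypotheses of \cite{Rag} (Theorem~\ref{thm:crit}).
\item It holds on a neighborhood of every power divergence of order $1<p<2$ (Theorem~\ref{thm:main}), and for some $\Phi$-entropies that are neither subadditive nor homogeneous (Theorem~\ref{thm:nonsub}).
\item Among small, regular, lower-order convex perturbations of such a power divergence, exactly the bounded ones preserve it (Corollary~\ref{cor:iff}).
\item Among all convex $\Phi$ with $\Phi(u)=O(u\log u)$, it characterizes relative entropy (Theorem~\ref{thm:KL}).
\end{itemize}
We have not found a condition that is necessary and sufficient for arbitrary $\Phi$. By Examples~\ref{ex:sum} and~\ref{ex:scale}, the set of tensorizing $\Phi$ is not convex, and it is not invariant under $\Phi(u)\mapsto\Phi(cu)$. It therefore cannot be described by inequalities linear in $\Phi$, or by scale-invariant conditions such as homogeneity and concavity of $1/\Phi''$. A concrete open question is whether a tensorizing $\Phi$ can grow like $u^p\log u$ with $1<p<2$.

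\appendix
\section{Miscellaneous lemmas}\label{app:lem}

We use the notation of Section~\ref{ssec:main}. Both lemmas hold for arbitrary $u,\bar u,m>0$ and real $\xi,\bar\xi$.

\begin{lemma}\label{lm:b}
We have $(z-\bar z)^2+\bar z^2\omega(v)\lesssim b$. If $v\in[1/2,2]$, then also $(\xi-\bar\xi)^2\lesssim\bar u^sb$.
\end{lemma}

\begin{proof}
Expanding the definition of $b$ gives
\begin{align*}
b=(z-\bar zv^{s/2})^2+\bar z^2\big(1+s(v-1)-v^s\big).
\end{align*}
The ratio $(1+s(v-1)-v^s)/\omega(v)$ is positive and has positive limits at $0$, $1$, and $\infty$, so it is bounded away from zero. Moreover, $|v^{s/2}-1|\le\sqrt{\omega(v)}$. This proves the first claim. The second follows from $\xi-\bar\xi=\bar u^{s/2}(zv^{s/2}-\bar z)$.
\end{proof}

\begin{lemma}\label{lm:r}
If \eqref{eq:env} holds, then $|r(m)|+|r(1)|\lesssim\eps\beta$.
\end{lemma}

\begin{proof}
It suffices to treat $r(m)$, since replacing $m$ by $1$ does not increase $\beta$. Put
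\begin{align*}
e_1=\rho(u/m)-\rho(\bar u),\qquad e_2=e_1-\bar u\rho'(\bar u)(v-m),\qquad\Lambda=\omega(v)+w(\bar u)\omega(m).
\end{align*}
By the product rule,
\begin{align}\label{eq:r}
r(m)=b\rho(\bar u)+(z^2-\bar z^2)e_1+\bar z^2e_2.
\end{align}
Clearly $|e_1|\le2\eps$. We claim that $|e_1|\lesssim\eps\sqrt\Lambda$ and $|e_2|\lesssim\eps\Lambda$. There are three cases.
\begin{enumerate}
\item If $v\notin[1/2,2]$, then $1+v+w(\bar u)m\lesssim\Lambda$, and both bounds are immediate.
\item If $v\in[1/2,2]$ and $m\notin[1/2,2]$, then $w(u/m)\lesssim(1+m)w(\bar u)\lesssim\Lambda$. Hence $|e_1|\lesssim\eps\min\{1,\Lambda\}$ and $|e_2|\lesssim\eps\Lambda$.
\item If $v,m\in[1/2,2]$, then $w\asymp w(\bar u)$ between $\bar u$ and $u/m$, and $v/m-1=v-m+O(\omega(v)+\omega(m))$. Both bounds follow from Taylor's theorem and $w\le1$.
\end{enumerate}
Since $|z^2-\bar z^2|\le(z-\bar z)^2+2|\bar z||z-\bar z|$, Eq.~\eqref{eq:r} and Lemma~\ref{lm:b} give $|r(m)|\lesssim\eps(b+\bar z^2\Lambda)\lesssim\eps\beta$.
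\end{proof}

\section{Proof of Theorem~\ref{thm:nonsub}}\label{app:nonsub}

Here implied constants depend on $p$ and $\vartheta$, and $\sigma$ is small. Homogeneity would force $F=\Phi''$ to be a power, which it is not. Furthermore, $F''(4)=4^{-s}\big(s(s+1)/16-1+o(1)\big)<0$. So $F$ is not convex, $1/F$ is not concave, and subadditivity fails by Proposition~\ref{prop:LO}.

To prove tensorization we use the envelope $w(u)=1/(1+u)$. We have $|\rho|+|u\rho'|\lesssim\sigma^2w$ and $|\rho''|\lesssim1$, so Lemmas~\ref{lm:N} and~\ref{lm:beta} apply. By Lemma~\ref{lm:absorb} and Theorem~\ref{thm:crit}, it is enough to show that
\begin{align}\label{eq:goal}
\big\langle|r(m)|+|r(1)|\big\rangle\lesssim\sqrt\sigma\,\cB.
\end{align}

\smallskip\noindent\textit{Step 1: The additional error.}
Define
\begin{align*}
\chi(t)\deq\min\{t^2+(m-1)^2,\sigma^2\},\qquad Q\deq\bar\xi^2\,\1_{\{|\bar u-4|\le2\sigma\}}\,\chi(u-\bar u).
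\end{align*}
The proof of Lemma~\ref{lm:r} used $\rho''$ only to bound $e_2$ in Case~3. In that case, $e_2=0$ unless $\bar u$ or $u/m$ lies in the support of $\rho$. We may thus assume that one of them does, and then $\bar u\asymp1$. With $d=|u/m-\bar u|$, we have $d^2\lesssim(u-\bar u)^2+(m-1)^2\asymp\Lambda$ and
\begin{align*}
|e_2|\lesssim\sigma^2\Lambda+\min\{d^2,\sigma^2d\}.
\end{align*}
If $d\ge\sigma$, the minimum is at most $\sigma d^2$. If $d<\sigma$, then $|\bar u-4|\le2\sigma$ and $d^2\lesssim\chi(u-\bar u)$. Therefore
\begin{align}\label{eq:rQ}
|r(m)|+|r(1)|\lesssim\sigma\beta+Q.
\end{align}

\smallskip\noindent\textit{Step 2: Long segments.}
Fix $U$ and a segment, and write $\hat Z=\int_0^1(1-\tau)Z\,\d\tau$. Suppose that $\bar u$ takes a value in $[3,5]$ on the segment. Then the interval $A=\{\tau\in[0,1]:\bar u\in[2,6]\}$ has length $|A|\ge\min\{1,1/|\bar\xi|\}$. On $A$, Lemma~\ref{lm:b} gives $\beta\gtrsim\bar\xi^2\chi(u-\bar u)$. Since $u-\bar u$ is affine in $\tau$, its modulus is at least a tenth of its maximum over $A$ on three quarters of $A$. Likewise, $1-\tau$ is at least half of its maximum over $A$ on half of $A$. Hence
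\begin{align}\label{eq:seg}
\hat\beta\gtrsim\bar\xi^2\,|A|\cdot\max_A(1-\tau)\cdot\max_A\chi(u-\bar u).
\end{align}
Call the segment \textit{short} if $\hat Q>0$ and $|\bar\xi|<\sqrt\sigma$. The set where $Q\ne0$ lies in $A$ and has length at most $4\sigma/|\bar\xi|$. So \eqref{eq:seg} implies
\begin{align}\label{eq:long}
\hat Q\lesssim\sqrt\sigma\,\hat\beta\qquad\text{on every segment that is not short.}
\end{align}
Segments of the second kind start at $\bar u=1$ and are never short. Thus $\ave Q_2\lesssim\sqrt\sigma\ave\beta_2$.

\smallskip\noindent\textit{Step 3: A test function.}
Let $\psi$ be the continuous piecewise linear function that rises from $0$ at $3$ to $2\sqrt\sigma$ at $4-2\sqrt\sigma$, falls with slope $-1/2$ to $0$ at $4+2\sqrt\sigma$, and vanishes elsewhere. With $U$ still fixed, put $\bar k=T\bar h$ and
\begin{align*}
\tilde h=\bar h+\sigma^{-2}\chi(h-\bar h)\,\psi(\bar h),\qquad\tilde k=\bar k+\sigma^{-2}\chi(Th-\bar k)\,\psi(\bar k).
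\end{align*}
We claim that there are $c,C>0$ such that, on every segment of the first kind,
\begin{align}\label{eq:move}
\sigma^2\Big(B_F\big(\tilde h(X),\tilde k(Y)\big)-B_F\big(\bar h(X),\bar k(Y)\big)\Big)\le-c\,\hat Q+C\sqrt\sigma\,\hat\beta.
\end{align}
By \eqref{eq:long}, the term $-c\hat Q$ needs attention only on short segments. If neither $\bar h(X)$ nor $\bar k(Y)$ is in $[3,5]$, the left-hand side vanishes. Otherwise \eqref{eq:seg} is available. Let $a_0,a_1\in[0,1]$ be the values of $\sigma^{-2}\chi(u-\bar u)$ at $\tau=0$ and $\tau=1$. The endpoint $\tau=i$ moves upward by at most $2\sqrt\sigma\,a_i$.

Suppose first that $|\bar\xi|>1$. If $\bar h(X)\in[3,5]$, then \eqref{eq:seg} gives $\hat\beta\gtrsim\sigma^2a_1$. Moving this endpoint upward increases $B_F$ at a rate of at most $\Phi'(6)-\Phi'(0+)\lesssim1$. If $\bar k(Y)\in[3,5]$, then \eqref{eq:seg} gives $\hat\beta\gtrsim|\bar\xi|\sigma^2a_0$. Moving that endpoint changes $B_F$ at a rate $O(|\bar\xi|)$. This proves \eqref{eq:move} for such segments.

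Suppose now that $|\bar\xi|\le1$, so that $A=[0,1]$. With $a=\max\{a_0,a_1\}$, we have
\begin{align}\label{eq:short}
\sigma^2a\bar\xi^2+\sigma^2(\sqrt{a_1}-\sqrt{a_0})^2\lesssim\hat\beta.
\end{align}
For the first term this is \eqref{eq:seg}. The second term is at most $\min\{|\xi-\bar\xi|,1\}^2$, and it vanishes unless $|u-\bar u|\le\sigma$ at one endpoint. In that case $v\in[1/2,2]$ on an interval of length $l\gtrsim\min\{1,1/|\xi-\bar\xi|\}$. There $b\gtrsim(\xi-\bar\xi)^2$ by Lemma~\ref{lm:b}, and the integral of $1-\tau$ is at least $l^2/2$. This proves \eqref{eq:short}.

The increment of the moved segment is
\begin{align*}
\tilde h(X)-\tilde k(Y)=(1+a\theta)\bar\xi+e,\qquad|e|\le2\sqrt\sigma\,|a_1-a_0|\le4\sqrt{\sigma a}\,|\sqrt{a_1}-\sqrt{a_0}|,
\end{align*}
where $\theta\in[-1/2,4\sqrt\sigma]$ is a difference quotient of $\psi$. The function $B_F(u_1,u_0)/(u_1-u_0)^2$ is Lipschitz and of order one on $[2,7]^2$, uniformly in $\sigma$, so the move changes it by a factor $1+O(\sqrt\sigma a)$. By \eqref{eq:short}, the left-hand side of \eqref{eq:move} is therefore at most
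\begin{align*}
\sigma^2\big((1+a\theta)^2-1\big)B_F\big(\bar h(X),\bar k(Y)\big)+O(\sqrt\sigma\,\hat\beta).
\end{align*}
The first term is always bounded above by $O(\sqrt\sigma\hat\beta)$. On a short segment both endpoints are within $2\sqrt\sigma$ of $4$, so $\theta=-1/2$ and $(1+a\theta)^2-1\le-3a/4$. Since $\hat Q\le\sigma^2a\bar\xi^2$, this proves \eqref{eq:move}.

\smallskip\noindent\textit{Step 4: Applying the SDPI.}
Let $1+\ell$ be the mean of $\tilde h$, so that $0\le\ell\le2\sqrt\sigma$, and let $g=\tilde h/(1+\ell)$. Then $(1+\ell)^{-p}\Delta(\tilde h)=\Delta_W(g)$ with $W(u)=u^{-s}(1+\rho((1+\ell)u))$, and $|W-F|\lesssim\sigma^2\ell\,W_1$. Lemma~\ref{lm:N} gives $N_{W_1}(g)\lesssim\Delta(g)+\gamma$. As $\Delta(g)\ge0$, it follows that $\Delta(\tilde h)\ge-O(\sigma^2\ell\gamma)$.

On the other hand, $\tilde h\ge\bar h$, with strict inequality only where $\bar h\ge3$. Hence
\begin{align*}
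H(\tilde h)-H(\bar h)\ge\big(\Phi'(3)-\Phi'(2)\big)\ell\gtrsim\ell.
\end{align*}
For small $\sigma$, Eq.~\eqref{eq:deficit} now gives
\begin{align*}
G(\tilde h)=\Delta(\tilde h)+\gamma H(\tilde h)\ge\gamma H(\bar h)=G(\bar h)-\Delta(\bar h).
\end{align*}
Also, with expectations over $(X,Y)$,
\begin{align*}
\E\big[B_F(\tilde h(X),\tilde k(Y))\big]=G(\tilde h)+\E\big[B_F(T\tilde h(Y),\tilde k(Y))\big]\ge G(\tilde h).
\end{align*}
So the expectation of the left-hand side of \eqref{eq:move} is at least $-\sigma^2\Delta(\bar h)$. Averaging over $U$, we obtain
\begin{align*}
\ave Q_1\lesssim\sigma^2\Delta(\bar h)+\sqrt\sigma\,\ave\beta_1.
\end{align*}
Together with Step~2, Eq.~\eqref{eq:rQ}, and Lemma~\ref{lm:beta}, this proves \eqref{eq:goal}.\qed

\end{document}
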